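\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GEx}{G\mathcal{E}\mathrm{x}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Periodic points and finite dominations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55M20, 55P42, 55P91, 55R70}
\keywords{periodic points, Fuller trace, Reidemeister trace, topological restriction homology}

\begin{document}

\begin{abstract}
Malkiewich and Ponto proved that the Fuller traces of a self-map of a finitely dominated space are compatible under restriction and recover the Reidemeister traces of its iterates. We give a short proof of this theorem.

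A finite domination provides a collapse map representing each trace. Two of the three required identities then hold on the nose, and the third comes from shrinking paths to their initial points. To identify the collapse map with the bicategorical trace we check a single triangle identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A space $X$ is \textbf{finitely dominated} if its identity map factors, up to homotopy, through a finite CW complex. A self-map $f$ of such a space has a \textbf{Reidemeister trace} $R(f)$, which obstructs the removal of fixed points from $f$. It lies in the zeroth stable homotopy group of the twisted loop space
\[ \Lambda^f X=\{\,\gamma\in X^I \mid \gamma(0)=f(\gamma(1))\,\}. \]

There are two ways to apply this invariant to periodic points. One can take the Reidemeister traces of the iterates of $f$, or one can use the \textbf{Fuller map}
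\[ \Psi^n f\colon X^n\to X^n,\qquad (x_1,\ldots,x_n)\mapsto (f(x_n),f(x_1),\ldots,f(x_{n-1})). \]
This map commutes with the rotation action of the cyclic group $C_n$. Its equivariant Reidemeister trace is the \textbf{Fuller trace}, written $R(\Psi^n f)^{C_n}$. It lies in $\pi_0^{C_n}(\Sigma^\infty_+L_n)$, where
\[ L_n=\Lambda^{\Psi^n f}X^n=\{\,(\gamma_1,\ldots,\gamma_n)\mid \gamma_j(0)=f(\gamma_{j-1}(1))\text{ for all } j\in\mathbb Z/n\,\}. \]
Our purpose is to give a short proof of the following comparison between the two.

\begin{thm}[Malkiewich--Ponto {\cite[Theorem 1.1]{MP}}]\label{thm:main}
For every self-map $f$ of a finitely dominated space $X$ and every $k\mid n$, the diagram
\[\xymatrix@C=36pt@R=42pt{
&&\Sph\ar[dll]_-{R(\Psi^n f)^{C_n}}\ar[dl]^-{R(\Psi^k f)^{C_k}}\ar[d]^(.6){R(\Psi^k f)}\ar[dr]^-{R(f^k)}\\
(\Sigma^\infty_+L_n)^{C_n}\ar[r]_-{R}&(\Sigma^\infty_+L_k)^{C_k}\ar[r]_-{F}&\Sigma^\infty_+L_k\ar[r]_-{u}^-{\simeq}&\Sigma^\infty_+\Lambda^{f^k}X
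}\]
is homotopy commutative.
\end{thm}

The bottom row is as in \cite[\S1]{MP}. The \textbf{restriction} $R$ sends the class of a $C_n$-map $S^V\to S^V\wedge (L_n)_+$ to the class of the induced map on $C_{n/k}$-fixed points, using $(L_n)^{C_{n/k}}\cong L_k$. The \textbf{Frobenius} $F$ forgets the group action. The equivalence $u$ and its homotopy inverse $s$ are
\begin{equation}\label{eq:us}
\begin{aligned}
u(\gamma_1,\ldots,\gamma_k)&=f^{k-1}(\gamma_2)\cdot\ldots\cdot f(\gamma_k)\cdot\gamma_1,\\
s(\gamma)&=\bigl(\gamma,\underline{f(x)},\ldots,\underline{f^{k-1}(x)}\bigr),\qquad x=\gamma(1),
\end{aligned}
\end{equation}
where an underline denotes a constant path. Since $us(\gamma)$ is $\gamma$ preceded by a constant path, $us\simeq\id$.

The left triangle is what makes the Fuller traces into a class in topological restriction homology. The whole diagram gives the following statement, conjectured by Klein and Williams \cite{KW}.

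\begin{cor}[{\cite[Corollary 1.3]{MP}}]
The class $R(\Psi^n f)^{C_n}$ determines $R(f^k)$ for each divisor $k$ of $n$. If it is zero, then so are all of these Reidemeister traces.
\end{cor}

Our proof uses one formula throughout. From a domination of a $G$-space $Y$ and a $G$-map $\phi\colon Y\to Y$ we write down a collapse map
\[ T(\phi)\colon S^V\to S^V\wedge(\Lambda^\phi Y)_+. \]
We prove that the three triangles commute for these maps (Theorems \ref{thm:A} and \ref{thm:B}), and that $T(\phi)$ represents the Reidemeister trace as it is defined in \cite{MP} (Theorem \ref{thm:C}). From parametrized homotopy theory we take only what goes into that definition: the construction of the bicategory $\GEx$, and the dualizability that makes the trace exist.

\subsection*{Earlier work}
The Fuller map and its fixed point index go back to Fuller \cite{Fuller} and Dold \cite{Dold83}. Crabb \cite{Crabb} developed an equivariant index theory for iterated maps of ANRs, including a version based on the Reidemeister trace.

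The proof of Theorem \ref{thm:main} in \cite{MP} is categorical. It equips the bicategory of parametrized spectra with a shadowed $n$-Fuller structure and compatible base-change objects, and it shows that derived geometric fixed points form a map of symmetric monoidal bifibrations. A later treatment of smash powers and traces, based on rigidity, is in \cite{MP23}, and the relation to the $K$-theory of endomorphisms is in \cite{CLMPZ}. None of this structure is used here.

The closest precursor to our argument is the geometric proof sketched in \cite[\S2]{MP} for compact ENRs. It starts from the collapse formula that Malkiewich \cite{Mal19} derives from Costenoble--Waner duality. Our formula is a variant of that one, and Theorem \ref{thm:B} is the observation made in that sketch. We depart from it in two places.
\begin{itemize}
\item For the right triangle, the sketch concatenates paths, makes them short by uniform continuity, straightens them, and then deforms the sphere coordinates in stages. We change variables so that $k-1$ of the paths can simply be shrunk. This needs no estimates, and $X$ need not be a retract of a Euclidean neighborhood.
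\item To identify the formula with the trace, we do not construct a dual. One triangle identity is enough to compute a trace, and the one we need comes from a translation of Euclidean space.
\end{itemize}
The devices involved have classical sources. Our change of variables is of the kind Dold used to prove commutativity of the index \cite{Dold65}. Fixed point invariants are studied through finite dominations in \cite{Geo}. Lemma \ref{lem:one} is a bicategorical form of the fact that any dual basis computes the Hattori--Stallings trace; compare \cite{ST}. The maps to which we apply it are modeled on the duality maps of \cite[Chapter 18]{MS}.

\subsection*{Fiberwise invariants}
The categorical method also yields a separate theorem for families of maps over an arbitrary base \cite[Theorem 1.7]{MP}, where the Fuller trace is a strictly finer invariant \cite{Wil}. We do not treat families in this paper.

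\subsection*{Organization}
Section \ref{sec:collapse} defines the collapse map. Section \ref{sec:unwind} handles the right triangle and Section \ref{sec:group} the other two; these three sections use only elementary topology. Section \ref{sec:trace} identifies the collapse map with the trace and finishes the proof of Theorem \ref{thm:main}.

\section{The collapse map of a domination}\label{sec:collapse}

Spaces are compactly generated and weak Hausdorff, and $G$ is a finite group. Theorem \ref{thm:main} is trivial for the empty space, so we assume that $X$ and $Y$ are nonempty.

Let $V$ be a finite-dimensional permutation representation of $G$. We measure distances in $V$ with the maximum norm, so that $Q=\{w: |w|\le 1\}$ is a cube. Define a based map
\[ S^V\to S^V,\qquad w\mapsto[w], \]
by applying $t\mapsto t/(1-|t|)$ to each coordinate if $|w|<1$, and taking the basepoint otherwise. This is a smash power of a degree one map of $S^1$, so it is $G$-homotopic to the identity. For a direct sum of such representations, $[(w,w')]=[w]\wedge[w']$.

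\begin{defn}
A \textbf{Euclidean domination} of a $G$-space $Y$ consists of
\begin{itemize}
\item a $G$-map $i\colon Y\to V$ to a permutation representation, with bounded image,
\item a $G$-map $r\colon W\to Y$, where $d(v)$ is the distance from $v$ to $i(Y)$ and $W$ is the compact set $\{v\in V: d(v)\le 2\}$, and
\item a $G$-homotopy $h$ from $\id_Y$ to $ri$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:exists}
A finitely dominated space $X$ has a Euclidean domination $(V,i,r,h)$ for the trivial group. The product $(V^n,i^{\times n},r^{\times n},h^{\times n})$ is a Euclidean domination of the $C_n$-space $X^n$.
\end{lem}

\begin{proof}
Choose maps $X\to Z\to X$ whose composite is homotopic to the identity, with $Z$ a finite simplicial complex in $V=\R^q$. Some neighborhood of $Z$ retracts onto $Z$. After a dilation, this neighborhood contains all points within distance $2$ of $Z$. Let $i$ be the first map, and let $r$ be the retraction followed by the second map.

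The distance from $(v_1,\ldots,v_n)$ to $i(X)^n$ is $\max_j d(v_j)$. So the compact set associated to $i^{\times n}$ is $W^n$, which is the domain of $r^{\times n}$.
\end{proof}

Given a Euclidean domination, each $y\in Y$ and $w\in Q$ determine a path $\omega(y,w)$ from $y$ to $r(i(y)+w)$:
\[ \omega(y,w)(\tau)=\begin{cases} h_{2\tau}(y)&\tau\le\frac12,\\ r\bigl(i(y)+(2\tau-1)w\bigr)&\tau\ge\frac12.\end{cases} \]
The map $\omega\colon Y\times Q\to Y^I$ is continuous and equivariant.

\begin{defn}\label{def:T}
The \textbf{collapse map} of a $G$-map $\phi\colon Y\to Y$ is the $G$-map
\[ T(\phi)\colon S^V\to S^V\wedge(\Lambda^\phi Y)_+,\qquad v\mapsto [w]\wedge\omega(\phi r(v),w),\quad\text{where } w=v-i\phi r(v). \]
The formula applies when $v\in W$ and $|w|\le1$. All other points go to the basepoint.
\end{defn}

The path runs from $\phi r(v)$ to $r(v)$, so it lies in $\Lambda^\phi Y$. To check continuity, note that the formula is continuous on the compact set where it applies, and that it gives the basepoint unless $|w|<1$. This last condition defines an open subset of $V$, because it forces $d(v)<1$ and so places $v$ in the interior of $W$.

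Fix a Euclidean domination of $X$ and give each $X^n$ the product domination. Then
\begin{equation}\label{eq:fuller}
\begin{gathered}
T(\Psi^n f)(v_1,\ldots,v_n)=[w_1]\wedge\cdots\wedge[w_n]\wedge(\gamma_1,\ldots,\gamma_n),\\
w_j=v_j-ifr(v_{j-1}),\qquad \gamma_j=\omega(fr(v_{j-1}),w_j),
\end{gathered}
\end{equation}
with indices modulo $n$. This applies when every $v_j\in W$ and every $w_j\in Q$.

\section{Unwinding the collapse map}\label{sec:unwind}

In this section we ignore group actions. The idea is to take $w_2,\ldots,w_k$ as independent variables in \eqref{eq:fuller}. The paths $\gamma_2,\ldots,\gamma_k$ can then be chosen one after another, and only $\gamma_1$ is needed to close the loop.

\begin{thmx}\label{thm:A}
The map $T(\Psi^k f)$ is homotopic to the suspension by $V^{k-1}$ of
\[ S^V\xrightarrow{T(f^k)}S^V\wedge(\Lambda^{f^k}X)_+\xrightarrow{1\wedge s}S^V\wedge(L_k)_+. \]
\end{thmx}

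\begin{proof}
Let $t\in I$, $v\in W$ and $w_2,\ldots,w_k\in Q$. Put $x_1=r(v)$, and for $j=2,\ldots,k$ in turn define
\[ \gamma_j(\tau)=\omega(f(x_{j-1}),w_j)(t\tau),\qquad x_j=\gamma_j(1). \]
Next put $w_1=v-if(x_k)$. If $w_1\in Q$, let $\gamma_1=\omega(f(x_k),w_1)$, which ends at $r(v)=x_1$. Every $\gamma_j$ now runs from $f(x_{j-1})$ to $x_j$, with indices modulo $k$. We can therefore define $H_t\colon S^{V^k}\to S^{V^k}\wedge(L_k)_+$ by
\[ H_t(v,w_2,\ldots,w_k)=[w_1]\wedge\cdots\wedge[w_k]\wedge(\gamma_1,\ldots,\gamma_k), \]
sending all other points to the basepoint. This is a continuous homotopy for the same reason as in Definition \ref{def:T}. The formula is continuous on the compact set where it applies, and it gives the basepoint outside the open subset of $I\times V^k$ where all $|w_j|<1$.

At $t=0$, the path $\gamma_j$ is constant at $x_j=f^{j-1}r(v)$ for $j\ge2$. Thus $w_1=v-if^kr(v)$ and $\gamma_1=\omega(f^kr(v),w_1)$, as in the formula for $T(f^k)$. Comparing with \eqref{eq:us}, we see that $H_0$ is the smash product of $(1\wedge s)T(f^k)$ with the map $[-]$ on $S^{V^{k-1}}$. It is therefore homotopic to the required suspension.

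For $t=1$, use the Tietze theorem to extend $ifr\colon W\to V$ to a bounded map $g\colon V\to V$, and define
\[ \sigma(v_1,\ldots,v_k)=(v_1,\ v_2-g(v_1),\ \ldots,\ v_k-g(v_{k-1})). \]
Since $\sigma$ moves points a bounded distance, both $\sigma$ and its linear homotopy to the identity extend to $S^{V^k}$. It remains to show that
\[ H_1\circ\sigma=T(\Psi^kf). \]
Write $\sigma(v_1,\ldots,v_k)=(v_1,w_2,\ldots,w_k)$. Both sides give the basepoint unless $v_1\in W$ and $w_2,\ldots,w_k\in Q$, so assume these conditions. If $v_{j-1}\in W$ and $x_{j-1}=r(v_{j-1})$, then $v_j=if(x_{j-1})+w_j$. Hence $v_j\in W$, and $x_j=r(v_j)$ because $t=1$. By induction this holds for all $j$. The vectors $w_j$ and paths $\gamma_j$ that define $H_1$ are then exactly those of \eqref{eq:fuller}.
\end{proof}

\section{Changing the group}\label{sec:group}

The other two triangles commute strictly on collapse maps.

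\begin{thmx}\label{thm:B}
For $k\mid n$, the $C_n$-map $T(\Psi^nf)$ restricts on $C_{n/k}$-fixed points to the $C_k$-map $T(\Psi^kf)$. The underlying map of the latter is the nonequivariant collapse map of $\Psi^kf$.
\end{thmx}

\begin{proof}
An $n$-tuple is fixed by $C_{n/k}$ exactly when it consists of one $k$-tuple repeated $n/k$ times. This gives the identifications $(V^n)^{C_{n/k}}\cong V^k$ and $(L_n)^{C_{n/k}}\cong L_k$. For such a tuple $(v_j)$, the conditions, vectors and paths in \eqref{eq:fuller} repeat with period $k$. Since $v_n=v_k$, the first $k$ of them are those for $T(\Psi^kf)(v_1,\ldots,v_k)$. The second statement holds because Definition \ref{def:T} makes no use of the action.
\end{proof}

\section{The collapse map as a bicategorical trace}\label{sec:trace}

It remains to connect these formulas to the definition of the Reidemeister trace used in \cite{MP}, which is due to Ponto \cite{Ponto}.

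\begin{thmx}\label{thm:C}
Let $Y$ be an equivariantly finitely dominated $G$-space with a Euclidean domination. For every $G$-map $\phi\colon Y\to Y$, the collapse map $T(\phi)$ represents the equivariant Reidemeister trace $R_G(\phi)\in\pi_0^G(\Sigma^\infty_+\Lambda^\phi Y)$.
\end{thmx}

\subsection{The bicategory and the trace}
We recall what we need from the construction of $\GEx$. See \cite[Chapter 17]{MS}, or \cite[\S6]{Mal23} together with the final section of that paper for the equivariant case.

The 0-cells are $G$-spaces. The 1-cells from $A$ to $B$ and the 2-cells between them form the homotopy category of $G$-spectra over $A\times B$. There is a composition $\odot$ with units $U_A$. There is also a shadow $\sh{-}$, valued in the homotopy category of $G$-spectra, with cyclic isomorphisms $\theta\colon\sh{K\odot L}\cong\sh{L\odot K}$.

These are derived from point-set operations, which we mark with a subscript $0$. For retractive spaces $K$ over $A\times B$ and $L$ over $B\times C$, the space $K\odot_0L$ is their external smash product, pulled back along the diagonal of $B$ and pushed forward to $A\times C$. Its points are smash products of a point of $K$ and a point of $L$ over the same point of $B$. For $K$ over $B\times B$, the space $\sh{K}_0$ is the pullback along the diagonal with its section collapsed.

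All our retractive spaces will be \textbf{well-sectioned}, meaning that the section is a closed fiberwise $G$-cofibration. The point-set operations preserve this condition. We use the same symbol for such a space and for its suspension spectrum, which is cofibrant in the sense of \cite{Mal23}. On cofibrant spectra, the operations of $\GEx$ are the point-set operations applied to a natural fibrant replacement. The maps to the replacements give comparison maps
\[ \kappa\colon K\odot_0L\to K\odot L,\qquad \kappa\colon\sh{K}_0\to\sh{K}. \]
The construction has the following properties.
\begin{enumerate}
\item[(E1)] The maps $\kappa$ are natural, and they commute with the associativity, unit and cyclic isomorphisms. (This is the naturality of those isomorphisms at the point-set level.)
\item[(E2)] The map $\kappa\colon K\odot_0L\to K\odot L$ is an isomorphism if $B$ is a point. (The external smash product preserves equivalences of cofibrant spectra.)
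\item[(E3)] Fiberwise suspension $\Sigma^V$ is a self-equivalence of each category of 1-cells. It can be moved out of any one factor of a product or shadow, compatibly with $\kappa$ and with the associativity, unit and cyclic isomorphisms.
\end{enumerate}

Consider the following spaces, each with a disjoint section adjoined:
\begin{align*}
M&=Y &&\text{over } {*}\times Y,\\
U&=Y &&\text{over } Y\times Y\text{ by } y\mapsto(y,y),\\
\Gamma&=Y &&\text{over } Y\times Y\text{ by } y\mapsto(\phi(y),y),\\
U'&=Y^I &&\text{over } Y\times Y\text{ by }\gamma\mapsto(\gamma(1),\gamma(0)).
\end{align*}
The 1-cell $U$ is the unit $U_Y$. The inclusion of constant paths $\iota\colon U\to U'$ is a weak $G$-equivalence, and hence an isomorphism in $\GEx$. The shadow of $\Gamma$ is the suspension spectrum of the homotopy pullback of the graph and the diagonal. Replacing the diagonal by the fibration $Y^I$ gives its usual identification with the twisted loop space:
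\begin{equation}\label{eq:loops}
\Sigma^\infty_+\Lambda^\phi Y=\sh{U'\odot_0\Gamma}_0\xrightarrow{\ \kappa\ }\sh{U'\odot\Gamma}\xrightarrow{\ \iota^{-1}\ }\sh{U\odot\Gamma}\cong\sh{\Gamma}.
\end{equation}
There is a homeomorphism $\mu_0\colon M\to M\odot_0\Gamma$ sending $y$ to the pair consisting of $\phi(y)\in M$ and $y\in\Gamma$. The canonical isomorphism $\mu\colon M\to M\odot\Gamma$ is $\kappa\mu_0$.

Since $Y$ is equivariantly finitely dominated, $M$ is right dualizable \cite[Chapter 18]{MS}, \cite{PS}. That is, there are 2-cells $\eta\colon\Sph\to M\odot M^\star$ and $\epsilon\colon M^\star\odot M\to U$ satisfying both triangle identities. By definition, $R_G(\phi)$ is the \textbf{trace} of $\mu$,
\begin{equation}\label{eq:trace}
\Sph\xrightarrow{\eta}\sh{M\odot M^\star}\xrightarrow{\mu\odot1}\sh{M\odot\Gamma\odot M^\star}\xrightarrow{\theta}\sh{M^\star\odot M\odot\Gamma}\xrightarrow{\epsilon\odot1}\sh{\Gamma},
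\end{equation}
read through \eqref{eq:loops}.

\subsection{One triangle identity suffices}
The next lemma lets us compute \eqref{eq:trace} without knowing $M^\star$.

\begin{lem}\label{lem:one}
Let $N$ be a 1-cell with 2-cells $\eta'\colon\Sph\to M\odot N$ and $\epsilon'\colon N\odot M\to U$ such that $(1\odot\epsilon')(\eta'\odot1)=\id_M$. Then the composite \eqref{eq:trace} is unchanged when $(M^\star,\eta,\epsilon)$ is replaced by $(N,\eta',\epsilon')$.
\end{lem}

\begin{proof}
Let $a=(\epsilon'\odot1)(1\odot\eta)\colon N\to M^\star$. By functoriality of $\odot$,
\begin{align*}
(1\odot a)\,\eta'&=\bigl(\,\bigl((1\odot\epsilon')(\eta'\odot1)\bigr)\odot1_{M^\star}\bigr)\,\eta=\eta,\\
\epsilon\,(a\odot1)&=\epsilon'\,\bigl(1_N\odot\bigl((1\odot\epsilon)(\eta\odot1)\bigr)\bigr)=\epsilon'.
\end{align*}
Substitute the first equation into \eqref{eq:trace}, move $a$ past $\mu\odot1$ and $\theta$ by naturality, and apply the second equation.
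\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
We build the data of Lemma \ref{lem:one} from the domination, check the triangle identity, and read off the trace.

\medskip\noindent\emph{Step 1: the maps.}
Let $W_1=\{v\in W:d(v)\ge1\}$, and let $D$ be the double mapping cylinder
\[ D=\bigl(W\times\{0\}\ \cup\ W_1\times I\bigr)\cup_r Y, \]
in which $(v,1)$ is identified with $r(v)$ for $v\in W_1$. This is a retractive space over $Y\times{*}$ with projection $(v,\lambda)\mapsto r(v)$. The cylinder coordinate shows that it is well-sectioned. Define
\begin{align*}
c&\colon S^V\to M\odot_0D=D/Y,& c(v)&=\bigl(v,\max(0,d(v)-1)\bigr),\\
e&\colon D\odot_0M\to\Sigma^VU',& e\bigl((v,\lambda),y\bigr)&=[v-i(y)]\wedge\omega\bigl(y,v-i(y)\bigr).
\end{align*}
The first formula applies for $d(v)\le2$ and the second for $|v-i(y)|\le1$. Elsewhere the maps take values in the section. Each formula lands in the section when equality holds, so both maps are continuous. If $v\in W_1$ then $|v-i(y)|\ge1$ for every $y$, so $e$ respects the gluing in $D$. The path in $e$ runs from $y$ to $r(v)$, so $e$ is a map over $Y\times Y$. Both maps are equivariant.

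Using (E2), we obtain 2-cells
\[ \bar c=\kappa c\colon\Sigma^V\Sph\to M\odot D,\qquad \bar e=(\Sigma^V\iota)^{-1}e\,\kappa^{-1}\colon D\odot M\to\Sigma^VU. \]
Choose $N$ with $\Sigma^VN\cong D$. By (E3), $\bar c$ and $\bar e$ are the suspensions of unique 2-cells $\eta'\colon\Sph\to M\odot N$ and $\epsilon'\colon N\odot M\to U$.

\medskip\noindent\emph{Step 2: the triangle identity.}
The space $M\odot_0U'$ is $Y^I$ with a disjoint section, lying over $Y$ by $\gamma\mapsto\gamma(0)$. The point-set composite
\[ \Sigma^VM\xrightarrow{c\odot_01}M\odot_0D\odot_0M\xrightarrow{1\odot_0e}\Sigma^V(M\odot_0U') \]
sends $(v,y)$ to $[v-i(y)]\wedge\omega(y,v-i(y))$ if $|v-i(y)|\le1$, and to the section otherwise. Shrink the path to its initial point $y$, scale $i(y)$ to zero, and deform $[-]$ to the identity:
\[ [v-i(y)]\wedge\omega(y,v-i(y))\ \sim\ [v-i(y)]\wedge\underline y\ \sim\ [v]\wedge\underline y\ \sim\ v\wedge\underline y. \]
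These are $G$-homotopies over $Y$ that preserve the section, and they end at $\Sigma^V(1\odot_0\iota)$. By (E1), it follows that $(1\odot\bar e)(\bar c\odot1)$ is the identity of $\Sigma^VM$. By (E3), $(1\odot\epsilon')(\eta'\odot1)=\id_M$.

\medskip\noindent\emph{Step 3: the trace.}
By Lemma \ref{lem:one} and (E3), the suspension $\Sigma^VR_G(\phi)$ is the bottom row of the following diagram.
\[\xymatrix@C=17pt@R=26pt{
S^V\ar[r]^-{c}\ar@{=}[d]&\sh{M\odot_0D}_0\ar[r]^-{\mu_0}\ar[d]^\kappa&\sh{M\odot_0\Gamma\odot_0D}_0\ar[r]^-{\theta}\ar[d]^\kappa&\sh{D\odot_0M\odot_0\Gamma}_0\ar[r]^-{e}\ar[d]^\kappa&\Sigma^V(\Lambda^\phi Y)_+\ar[d]^{\cong}\\
\Sigma^V\Sph\ar[r]^-{\bar c}&\sh{M\odot D}\ar[r]^-{\mu}&\sh{M\odot\Gamma\odot D}\ar[r]^-{\theta}&\sh{D\odot M\odot\Gamma}\ar[r]^-{\bar e}&\Sigma^V\sh{\Gamma}
}\]
The right vertical map is the suspension of \eqref{eq:loops}. The squares commute by (E1), (E3) and the definitions of $\bar c$, $\mu$ and $\bar e$.

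Follow a point $v\in W$ along the top row. Away from the basepoint, $c(v)$ is a point of $D$ over $r(v)$. The map $\mu_0$ pairs it with the point $\phi r(v)$ of $M$, and $\theta$ reorders the factors. So the image of $v$ is $e(c(v),\phi r(v))$, which is $T(\phi)(v)$. Points with $d(v)\ge2$ go to the basepoint under both maps. The top row is therefore $T(\phi)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Give $X$ and its powers the dominations of Lemma \ref{lem:exists}. The $C_n$-space $X^n$ is equivariantly dominated by the finite $C_n$-complex $Z^n$. By Theorem \ref{thm:C}, each of the four maps out of $\Sph$ is represented by its collapse map. Theorem \ref{thm:B} then gives the left and middle triangles. Theorem \ref{thm:A} gives $R(\Psi^kf)=s_*R(f^k)$, and since $us\simeq\id$ we conclude that $u_*R(\Psi^kf)=R(f^k)$. \qed

\end{document}
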